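\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mov}{\mathrm{move}}
\newcommand{\clust}{\mathrm{cluster}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\trip}{\mathrm{trip}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\Stop}{\textup{\textsc{stop}}}
\newcommand{\Draw}{\textup{\textsc{DrawServe}}}

\title{Online Clustering with Movement Cost by Random Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

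\begin{document}
\maketitle

\begin{abstract}
In online clustering with movement cost, an algorithm maintains $k$ centers in a metric space while batches of points arrive. It pays for moving the centers and, for each batch, a monotone norm of the distances from the points to the centers. Coester, Huang and Mitzenmacher proved that a randomized algorithm can be $O(k)$-competitive against adaptive online adversaries. They reduce the problem to $k$-server using Poisson processes whose rates change in continuous time.

We give a simpler proof, which is discrete and rests on a single one-line estimate. The algorithm draws points of the batch and passes them to a $k$-server algorithm until it draws a stop symbol, and then it stays where it is. Clustering cost is thus paid on one outcome of the very experiment that generates the server requests, and the two kinds of cost can be compared draw by draw. The loss in the reduction drops from a factor of $4$ to a factor of $3$, which is optimal for $k=1$. The same proof covers batched set chasing.
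\end{abstract}

\section{Introduction}

When the data to be clustered change over time, good centers have to follow them, and following them is expensive. An online algorithm must decide how far to move without knowing whether the present data will persist. Coester, Huang and Mitzenmacher~\cite{CHM26} study this tension in the following model.

\begin{definition}[Online Clustering with Movement Cost (CMC)]
A metric space $(X,d)$ and a starting configuration $C_0$ of $k$ centers are given. Round $t$ reveals a finite multiset $R_t$ of points and a clustering cost $f_t$. The algorithm answers with a configuration $C_t$ and pays
\[
 f_t(C_t)+\Match(C_{t-1},C_t),
\]
where $\Match$ is the cost of a cheapest perfect matching between two configurations.
\end{definition}

\paragraph{Norm-of-distances.} Throughout, the clustering cost has the form
\[
 f_t(C)=\bigl\|(d(r,C))_{r\in R_t}\bigr\|_t ,
\]
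where $d(r,C)$ is the distance from $r$ to its nearest center in $C$. The norm $\|\cdot\|_t$ is revealed together with $R_t$. It is only assumed to be \emph{monotone}: $0\le x\le y$ coordinatewise implies $\|x\|_t\le\|y\|_t$. The choices $\ell_1$ and $\ell_\infty$ give $k$-median and $k$-center.

\paragraph{Adversary Models.} An \emph{adaptive online} adversary~\cite{BBKTW94} has centers of its own, which also start at $C_0$. Knowing the earlier rounds, it chooses the input of round $t$ and commits to its own answer $C_t^*$. The algorithm answers afterwards. An \emph{oblivious} adversary fixes the whole input beforehand and pays the offline optimum.

\subsection{Our Results and Techniques}

We give a new proof of the main theorem of~\cite{CHM26} (Theorem~1.2 there), in its full generality.

\begin{theorem}[Norm-of-Distances, Randomized, General Metrics]\label{thm:main}
On every metric space, CMC with monotone norms admits a randomized algorithm that is $O(k)$-competitive against adaptive online adversaries.
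\end{theorem}

Like the original proof, ours is a reduction to the $k$-server problem and uses the Work Function Algorithm as a black box. Such an ingredient is to be expected, since $k$-server is the special case with singleton batches and $f_t(C)=2d(r_t,C)$. We turn a $k$-server ratio $\alpha$ into a CMC ratio $3\alpha$, compared with $4\alpha$ in~\cite{CHM26}. The resulting ratio is $6k-3$ by~\cite{KP95}, and $3k$ by the recent proof of the $k$-server conjecture~\cite{CKZ26}. No ratio below $2k+1$ is possible (Appendix~\ref{app:lower}), so the factor $3$ cannot be lowered for $k=1$.

The proof in~\cite{CHM26} stretches each round into a unit interval of time. Every point of the batch carries a Poisson clock, whose rate is read off a supporting linear functional of the norm at the current distance vector. The algorithm records the configurations that the servers visit during the interval and outputs the best one. The analysis passes from this minimum to an integral over time, and from the integral to the expected movement of a process with state-dependent rates.

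We keep their supporting functional and dispense with the rest. The new step is to \emph{make the end of the round one of the outcomes being sampled}. A single draw returns either a point of the batch or the symbol $\Stop$. A point is served, and on $\Stop$ the clustering cost is paid at the current configuration. Both expected charges carry the same normalizing factor, so comparing them is exactly the defining inequality of the supporting functional. This one comparison handles the algorithm and the adversary alike. There is no time variable, no step size and no selection among visited configurations. The centers simply are the servers.

The argument also recovers the reduction for chasing problems in~\cite[Theorem~1.3]{CHM26}, whose setting we recall in Section~\ref{sec:chasing}.

\begin{theorem}\label{thm:chasing}
An $\alpha$-competitive algorithm for $\F$-chasing yields a $3\alpha$-competitive randomized algorithm for batched $\F$-chasing, where both ratios are against adaptive online adversaries. If all norms are weighted $\ell_1$-norms, the same holds with both ratios against oblivious adversaries.
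\end{theorem}

\paragraph{Outline.} Section~\ref{sec:prelim} states the $k$-server theorem and proves the one fact about norms that we need. Section~\ref{sec:reduction} contains the algorithm and the proofs of both theorems, and Section~\ref{sec:conclusion} lists open questions. The lower bound in the appendix is not used elsewhere.

\subsection{Related Work}

\paragraph{Online Clustering.} The closest work is~\cite{CHM26}, from which we take the idea of sampling according to a supporting functional that is recomputed after every request. Our draws can be viewed as the jumps of their process, with a round ended by one additional exponential clock instead of a deadline. That paper also gives deterministic algorithms on the line, which we do not revisit. Earlier results for batches concerned the $k$-median objective on the line with $k\le2$~\cite{dKW22,FKK21}.

For a single point with cost $c\cdot d(r,C)$, $c<1$, Bubeck, Rabani and Sellke~\cite{BRS21} forward the point to a $k$-server algorithm with probability $c$ and lose a factor of $4$. They bound the server optimum by following the clustering solution and making a round trip to each forwarded point. This strategy reappears in~\cite{CHM26} and in our proof.

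\paragraph{Page Migration and Relaxed Task Systems.} Random forwarding is older still. Westbrook's coin-flip algorithm~\cite{Wes94} moves a page of size $D$ to the request with probability $1/(2D)$, and is $3$-competitive against adaptive online adversaries. Awerbuch, Azar and Bartal~\cite{AAB04} and Bartal, Charikar and Indyk~\cite{BCI01} develop reductions of this kind for relaxed task systems, including page migration with $k$ copies. Giving $\Stop$ weight $2$ is the same balancing of constants as in the coin-flip algorithm.

\section{Preliminaries}\label{sec:prelim}

A configuration is a multiset of $k$ points of $X$, and $\Match$ is a metric on configurations. Following~\cite{CHM26}, the algorithm's total cost is $\cost=\mov+\clust$, and the adversary's is $\cost^*=\mov^*+\clust^*$. An algorithm is $\alpha$-competitive if $\E[\cost]\le\alpha\,\E[\cost^*]+\beta$ against every adversary that plays a bounded number of rounds, where $\beta$ does not depend on the adversary.

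In the $k$-server problem~\cite{MMS88}, each request is a point, the answer must be a configuration containing it, and only movement is charged. Let $\OPT(\sigma)$ be the least cost of serving a request sequence $\sigma$.

\begin{theorem}[\cite{KP95}]\label{thm:wfa}
For every metric space and starting configuration there is a constant $\beta$ such that the deterministic Work Function Algorithm pays at most $(2k-1)\OPT(\sigma)+\beta$ on every finite request sequence $\sigma$.
\end{theorem}

By~\cite{CKZ26}, the factor $2k-1$ can be replaced by $k$. Either bound also holds against adaptive online adversaries, since an adversary that produces $\sigma$ pays at least $\OPT(\sigma)$.

The next lemma is standard. It plays the role of~\cite[Lemma~2.1]{CHM26}.

\begin{lemma}\label{lem:weights}
Let $\|\cdot\|$ be a monotone norm on $\R^m$ and let $x\ge0$. There is a vector $z\ge0$ such that $\langle z,y\rangle\le\|y\|$ for all $y\ge0$, with equality for $y=x$.
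\end{lemma}

\begin{proof}
The Hahn--Banach theorem gives $w$ with $\langle w,x\rangle=\|x\|$ and $\langle w,y\rangle\le\|y\|$ for all $y$. Put $z_j=\max(w_j,0)$. Given $y\ge0$, obtain $y'$ from $y$ by zeroing the coordinates where $w_j<0$. Then $\langle z,y\rangle=\langle w,y'\rangle\le\|y'\|\le\|y\|$. Finally, $\langle z,x\rangle\ge\langle w,x\rangle=\|x\|$.
\end{proof}

\section{The Norm-of-Distances Objective}\label{sec:reduction}

\subsection{The Main Algorithm}

Let $\A$ be a $k$-server algorithm started at $C_0$. Algorithm~\ref{alg:draw} runs one copy of $\A$ through all rounds.

\begin{algorithm}[h]
\caption{$\Draw(\A)$, round $t$}\label{alg:draw}
\begin{algorithmic}[1]
\Repeat
  \State Let $S$ be the current configuration of $\A$.
  \State Take $z$ from Lemma~\ref{lem:weights} for $\|\cdot\|_t$ and $x=(d(r,S))_{r\in R_t}$. Set $W\gets 2+\sum_{r\in R_t}z_r$.
  \State Draw one outcome: $r\in R_t$ with probability $z_r/W$, or $\Stop$ with probability $2/W$.
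  \State If the outcome is a point $r$, let $\A$ serve $r$.
\Until{the outcome is $\Stop$}
\State Output $C_t\gets S$.
\end{algorithmic}
\end{algorithm}

\paragraph{The Algorithm.} Each draw uses fresh randomness, and $z$ is chosen by any fixed rule. For $k$-median, every point has weight $1$. For $k$-center, the algorithm serves a farthest point with probability $1/3$ and stops otherwise. In general, Lemma~\ref{lem:weights} with $y=\mathbf 1$ gives $W\le2+\|\mathbf 1\|_t$. The stopping probability is therefore bounded away from zero during a round, and every round ends almost surely.

\begin{theorem}\label{thm:reduction}
If $\A$ is a (possibly randomized) $\alpha$-competitive $k$-server algorithm against adaptive online adversaries, then $\Draw(\A)$ is $3\alpha$-competitive for CMC against adaptive online adversaries.
\end{theorem}

\begin{proof}
Fix a CMC adversary, and number the draws of the whole execution $i=1,2,\dots$. If draw $i$ belongs to round $t$, let $S_i$ be the configuration of $\A$ just before it, and let $S_i^*=C_t^*$. For a configuration $Y$, define
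\[
 \trip_i(Y)=\begin{cases}2d(r,Y)&\text{if draw $i$ is a point $r$,}\\ 0&\text{if it is $\Stop$,}\end{cases}
 \qquad
 \pay_i(Y)=\begin{cases}0&\text{if draw $i$ is a point,}\\ f_t(Y)&\text{if it is $\Stop$.}\end{cases}
\]
Both are zero if the execution ends before draw $i$. Every round has exactly one $\Stop$, so
\[
 \clust=\sum_i\pay_i(S_i)\qquad\text{and}\qquad\clust^*=\sum_i\pay_i(S_i^*).
\]

\begin{claim}\label{claim:draw}
$\E[\trip_i(S_i)]=\E[\pay_i(S_i)]$ and $\E[\trip_i(S_i^*)]\le\E[\pay_i(S_i^*)]$.
\end{claim}

\begin{proof}
Condition on everything before draw $i$. This fixes $f_t$, $z$, $W$ and $S_i$. It also fixes $S_i^*$, because the adversary answers first. For every configuration $Y$, Lemma~\ref{lem:weights} gives
\[
 \E[\trip_i(Y)\mid\text{past}]
 =\frac2W\sum_{r\in R_t}z_r\,d(r,Y)
 \;\le\;\frac2W\,f_t(Y)
 =\E[\pay_i(Y)\mid\text{past}],
\]
with equality for $Y=S_i$.
\end{proof}

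We now sum the claim over $i$, which is allowed because all terms are nonnegative.

\emph{The algorithm.} Let $M$ be the total movement of $\A$. The outputs $C_t$ lie in order on the path of $\A$, so $\mov\le M$. Serving $r$ from $S_i$ costs at least $d(r,S_i)$, so $\sum_i\trip_i(S_i)\le2M$. By the claim,
\begin{equation}\label{eq:alg}
 \E[\cost]=\E[\mov]+\E\Bigl[\sum_i\trip_i(S_i)\Bigr]\le3\,\E[M].
\end{equation}

\emph{The adversary.} Let $M^*$ be the cost of serving the drawn points as follows: move to $C_t^*$ at the start of round $t$, and send the nearest server to each drawn point and back. By the claim,
\begin{equation}\label{eq:adv}
 \E[M^*]=\E[\mov^*]+\E\Bigl[\sum_i\trip_i(S_i^*)\Bigr]\le\E[\cost^*].
\end{equation}

This way of generating and serving requests uses only earlier answers of $\A$, so it is an adaptive online adversary for $\A$. Hence $\E[M]\le\alpha\,\E[M^*]+\beta$.\footnote{For deterministic $\A$, which is all that Theorem~\ref{thm:main} needs, $M\le\alpha M^*+\beta$ holds in every outcome. For randomized $\A$, note that this adversary tosses coins and has no fixed bound on its number of requests. Cut it off after $n$ requests, apply the guarantee of $\A$, average over the adversary's coins, and let $n\to\infty$ by monotone convergence.} Together with \eqref{eq:alg} and \eqref{eq:adv}, this gives $\E[\cost]\le3\alpha\,\E[\cost^*]+3\beta$.
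\end{proof}

Theorem~\ref{thm:main} follows by letting $\A$ be the algorithm of Theorem~\ref{thm:wfa}.

\subsection{Generalization to Chasing Problems}\label{sec:chasing}

Let $\F$ be a family of nonempty subsets of a metric space. As in~\cite{CHM26}, the distances $d(F,x)=\min_{y\in F}d(x,y)$ are taken to be attained.

\begin{definition}[Batched Chasing]
In $\F$-chasing, a single server must enter each requested set $F\in\F$ and pays for its movement. In batched $\F$-chasing, round $t$ reveals a finite multiset $R_t$ of sets from $\F$ and a monotone norm $\|\cdot\|_t$. The server moves to any point $x_t$ and pays $d(x_{t-1},x_t)+\|(d(F,x_t))_{F\in R_t}\|_t$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:chasing}]
Run Algorithm~\ref{alg:draw} with an $\F$-chasing algorithm $\A$, reading ``position'' for ``configuration'' and letting $r$ range over sets. Besides the triangle inequality, the proof of Theorem~\ref{thm:reduction} used two facts about requests. Serving $r$ from $Y$ costs at least $d(r,Y)$, and one can serve $r$ and return to $Y$ at cost $2d(r,Y)$. Both remain true, which proves the first statement.

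Now fix an input in which every norm has the form $\|y\|_t=\sum_r w_{t,r}|y_r|$, and let the adversary follow an optimal offline solution. The choice $z=w_t$ is valid for every draw of round $t$, so the drawn sequence $\sigma$ is independent of the coins of $\A$. For each fixed $\sigma$, the oblivious guarantee gives $\E[M\mid\sigma]\le\alpha\,\OPT(\sigma)+\beta\le\alpha M^*+\beta$. Average over $\sigma$ and apply \eqref{eq:alg} and \eqref{eq:adv}.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

Once a round ends at a random draw, the reduction from CMC to $k$-server comes down to Claim~\ref{claim:draw}. With~\cite{CKZ26}, the best ratio against adaptive online adversaries on general metrics lies between $2k+1$ and $3k$, and it would be interesting to determine it for $k\ge2$. Our proof relies on randomness, so it leaves open the question from~\cite{CHM26} of a deterministic $O(k)$ bound beyond the line.

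\appendix
\section{A Lower Bound of $2k+1$}\label{app:lower}

The following is the usual averaging argument for servers and page migration~\cite{MMS88,BS89,BCI01}. It is included only to show how much room the constant leaves.

\begin{theorem}
On $k+1$ points with pairwise distances $1$, every randomized CMC algorithm has ratio at least $2k+1$ against adaptive online adversaries.
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1$ and play $T$ rounds with $R_t=\{r_t\}$ and $f_t(C)=\varepsilon\,d(r_t,C)$. Request a point that the algorithm does not cover, repeat it until the algorithm covers it, and then switch to another uncovered point. Let $m$ be the number of rounds with $r_t\in C_t$. Since $r_t\notin C_{t-1}$ for all $t$, the algorithm pays at least $m+\varepsilon(T-m)\ge(1-\varepsilon)L$, where $L=m+\varepsilon T$.

Consider $2k+1$ adversaries that all use this request rule. Each covers all points but one, its \emph{hole}, after an initial move of cost at most $k$. The first $k+1$ have distinct holes and never move again. Together they pay $\varepsilon$ per round. The other $k$ keep their holes on the $k$ points different from the current request. When the request switches from $r$ to $r'$, the one with hole $r'$ moves its center from $r$ to $r'$. Together they pay at most $m$.

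Summing the guarantee of a $c$-competitive algorithm over these adversaries gives
\[
 (2k+1)(1-\varepsilon)\,\E[L]\le c\,\bigl(\E[L]+k(2k+1)\bigr)+(2k+1)\beta .
\]
Since $L\ge\varepsilon T$, letting $T\to\infty$ and then $\varepsilon\to0$ yields $c\ge2k+1$.
\end{proof}

\end{document}
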